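\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exact solution of the Bose--Fermi mixture away from the unnesting line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nested Bethe ansatz for the one-dimensional Bose--Fermi mixture was recently reduced to the Lieb--Liniger and attractive Yang--Gaudin models on one line of the phase diagram. We extend the reduction to all densities and interaction strengths. The solution is a series built from the same two models, and we prove that it converges geometrically with a ratio below $1/2$ everywhere. The line is the fixed set of a duality that exchanges the two Fermi quasimomenta. This duality leads to exact differential equations for the ground-state energy and the Drude weights. Solving them by power series at weak interaction $\gamma$, we obtain the energy through order $\gamma^{5/2}$, the Drude weights through order $\gamma^{3/2}$, and the excitation velocities, all for an arbitrary ratio of the Fermi velocity to the bosonic sound velocity. The known series on the line are recovered as a special case.
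\end{abstract}

\maketitle

\section{Introduction}

Bosons and spin-polarized fermions of equal masses with equal contact repulsions form one of the simplest integrable two-component quantum liquids \cite{LaiYang,Imambekov}. Its Bethe ansatz is nested. The ground state is described by two coupled integral equations with different limits of integration, the Fermi quasimomenta $Q$ and $B$. Explicit results are particularly hard to obtain at weak interactions, where the kernel becomes singular and direct iteration converges ever more slowly.

Early studies obtained the leading behavior at weak and strong interactions \cite{Imambekov,Batchelor}. The energy correction of second order in the boson-fermion coupling is known from perturbation theory as a double integral \cite{Viverit,Rakshit}. More recently, the Drude weights and the compressibilities were related exactly to the solutions of the integral equations \cite{CPR1}, and the Drude weights were studied in limiting regimes at finite temperature \cite{Liu}. The same integral equations describe a capacitor with two unequal coaxial disks, whose small-gap behavior was found up to terms that vanish with the gap \cite{Paffuti}.

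The work closest to ours is that of Chandak, Petkovi\'c, and Ristivojevic \cite{CPR2}. They showed that on the \emph{unnesting line} $\eta\equiv B/Q=1$ the equations split into those of the Lieb--Liniger model \cite{LL} and the balanced attractive Yang--Gaudin model \cite{Gaudin,Yang}. From this they derived series for the energy, the velocities, and the Drude weights. On that line the composition of the mixture is fixed by the interaction strength.

In this article we remove the restriction $\eta=1$. We express the solution at any $\eta$ through the same two models, as a series whose first term is the solution of Ref.~\cite{CPR2}. Its error bound is at least halved by each further term, at all values of the parameters. We then introduce a dual fermion density $\tilde n_F$ by exchanging $Q$ and $B$, and show that the off-diagonal Drude weight is
\begin{align}\label{eq:drag}
\mathcal{D}_{FB}=-\frac{\pi\hbar}{m}\left(n_F\frac{\partial \tilde n_F}{\partial n_F}+n_B\frac{\partial \tilde n_F}{\partial n_B}\right).
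\end{align}
Here $n_F$ and $n_B$ are the fermion and boson densities, and $m$ is the particle mass. The dual density also determines the energy, and it obeys closed differential equations. With their help we extend all the weak-coupling results of Ref.~\cite{CPR2}, at the same order, to arbitrary composition.

Sections~\ref{sec:BF} and \ref{sec:LLYG} collect the required properties of the mixture and of the two simpler models. Section~\ref{sec:exact} contains the exact results. In Sec.~\ref{sec:weak} we solve the differential equations at weak interactions. Independent checks and the limitations of the results are discussed in Sec.~\ref{sec:disc}.

\section{Bethe-ansatz solution of the Bose--Fermi mixture}\label{sec:BF}

The Hamiltonian of the mixture is
\begin{align}
H=\frac{\hbar^2}{2m}\Biggl[-\sum_{j}\frac{\partial^2}{\partial x_j^2}+c\sum_{j\ne l}\delta(x_j-x_l)\Biggr],\qquad c>0.
\end{align}
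We work in the thermodynamic limit and use $n=n_F+n_B$, $\gamma=c/n$, and $\alpha=n_B/n$. The ground-state energy per unit length is written as $(\hbar^2/2m)\mathcal{E}$. The chemical potentials in these units are $\mu_{F,B}=\partial\mathcal{E}/\partial n_{F,B}$.

\subsection{Ground state}

Let us introduce
\begin{align}
K(k)=\frac{2c}{\pi(c^2+4k^2)},\qquad (K_qf)(k)=\int_{-q}^{q}dk'\,K(k-k')f(k').
\end{align}
On bounded functions, $K_q$ has the norm $(2/\pi)\arctan(2q/c)<1$. The system
\begin{align}\label{eq:system}
f_1=g_1+K_Bf_2,\qquad f_2=g_2+K_Qf_1
\end{align}
therefore has a unique solution, which is defined for all real $k$. We denote the solutions for the sources $(g_1,g_2)=(1,0)$, $(0,1)$, and $(k,0)$ by $Z_a$, $\tilde Z_a$, and $\Xi_a$, respectively, where $a=1,2$. The densities of quasimomenta and of auxiliary quasimomenta are $Z_1/2\pi$ and $Z_2/2\pi$, and \cite{LaiYang,Imambekov}
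\begin{align}\label{eq:nE}
n=\int_{-Q}^{Q}\frac{dk}{2\pi}Z_1,\qquad n_B=\int_{-B}^{B}\frac{dk}{2\pi}Z_2,\qquad \mathcal{E}=\int_{-Q}^{Q}\frac{dk}{2\pi}k^2Z_1.
\end{align}

\subsection{Excitation velocities and Drude weights}

Let $q_1=Q$ and $q_2=B$, and define the edge values $z_a=Z_a(q_a)$ and $\tilde z_a=\tilde Z_a(q_a)$. The velocities are $v_a=\hbar\,\Xi_a(q_a)/mz_a$. We use three exact results of Ref.~\cite{CPR1}. First,
\begin{align}\label{eq:dn}
\pi\frac{\partial n}{\partial q_a}=z_a^2,\qquad \pi\frac{\partial n_B}{\partial q_a}=z_a\tilde z_a.
\end{align}
Second, the Drude weight matrix $\mathcal{D}$ and the compressibility matrix $\mathcal{M}_{\sigma\sigma'}=(\hbar/2\pi m)\,\partial\mu_\sigma/\partial n_{\sigma'}$, with $\sigma,\sigma'\in\{F,B\}$, satisfy
\begin{align}\label{eq:DM}
\mathcal{D}=\mathcal{Z}\mathcal{V}\mathcal{Z}^T,\qquad \mathcal{M}^{-1}=\mathcal{Z}\mathcal{V}^{-1}\mathcal{Z}^T,\qquad
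\mathcal{Z}=\begin{pmatrix}z_1-\tilde z_1&z_2-\tilde z_2\\ \tilde z_1&\tilde z_2\end{pmatrix},
\end{align}
where $\mathcal{V}=\mathrm{diag}(v_1,v_2)$. In particular, $v_1^2$ and $v_2^2$ are the eigenvalues of $\mathcal{D}\mathcal{M}$. Third,
\begin{align}\label{eq:sumrules}
\mathcal{D}_{FF}+\mathcal{D}_{FB}=\frac{\pi\hbar n_F}{m},\qquad \mathcal{D}_{BB}+\mathcal{D}_{FB}=\frac{\pi\hbar n_B}{m}.
\end{align}

\section{Bethe-ansatz solutions of the Lieb--Liniger and Yang--Gaudin models}\label{sec:LLYG}

\subsection{Ground state and excitations}

Consider the functions $\psi_\pm(k;q)$ and $\Xi_\pm(k;q)$ defined for all real $k$ by
\begin{align}\label{eq:psi}
\psi_\pm=1\pm K_q\psi_\pm,\qquad \Xi_\pm=k\pm K_q\Xi_\pm.
\end{align}
The upper sign corresponds to the Lieb--Liniger model with repulsion $c/2$, and the lower one to the balanced Yang--Gaudin model with attraction $c/2$. Their densities of quasimomenta are $\psi_+/2\pi$ and $\psi_-/\pi$, while $\Xi_\pm$ determine their excitation energies. Iteration gives
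\begin{align}\label{eq:psiseries}
\psi_+=\sum_{j\ge0}K_q^{j}1,\qquad \psi_-=\sum_{j\ge0}K_q^{2j}(1-K_q1).
\end{align}
Both functions are positive, and Eq.~(\ref{eq:psi}) then implies $\psi_-<1$.

For any kernel $R$ we write $R^e(k,k')=R(k,k')+R(k,-k')$ and $R^o(k,k')=R(k,k')-R(k,-k')$. The kernel $K^o$ is positive for $k,k'>0$. Hence, for $k>0$, the function $K_qk$ increases with $q$ toward its limit $k$. The series (\ref{eq:psiseries}) with $1$ replaced by $k$ now show that $\Xi_\pm>0$ for $k>0$.

\subsection{Resolvents}

The resolvent kernels of the two models are $R_\pm=\pm K+K_qK\pm K_q^2K+\cdots$. They are symmetric and obey $R_\pm=\pm K\pm K_qR_\pm$. Differentiating this equation and Eqs.~(\ref{eq:psi}) with respect to $q$ gives, for either sign, the standard Krein--Bellman relations
\begin{align}
\partial_q\psi(k)=R^e(k,q)\psi(q),\quad \partial_q\Xi(k)=R^o(k,q)\Xi(q),\quad \partial_qR^{e,o}(k,k')=R^{e,o}(k,q)R^{e,o}(k',q).
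\end{align}
Since the edge values $\psi(q)$ and $\Xi(q)$ do not vanish, integration from $q=0$ yields
\begin{align}\label{eq:R}
R_\pm^e(k,k')=\pm K^e(k,k')+\int_0^qdq'\,\frac{\partial_{q'}\psi_\pm(k;q')\,\partial_{q'}\psi_\pm(k';q')}{[\psi_\pm(q';q')]^2}.
\end{align}
The same formula with $K^o$ and $\Xi_\pm$ gives $R^o_\pm$. Thus the four functions (\ref{eq:psi}) determine $R_\pm=(R^e_\pm+R^o_\pm)/2$ by a quadrature.

\subsection{Lieb--Liniger model at weak interactions}

We also need the Lieb--Liniger model with the full repulsion $c$ and the density $n_B$. In terms of
\begin{align}
\epsilon=\frac{c}{2\pi},\qquad y=s^2=cn_B,
\end{align}
its energy is \cite{MarinoReis,Review}
\begin{align}\label{eq:EL}
c\,\mathcal{E}_L=s^4-\frac83\epsilon s^3+\left(\frac{2\pi^2}{3}-4\right)\epsilon^2s^2+[3\zeta(3)-4]\epsilon^3s+O(\epsilon^4).
\end{align}
Its Fermi quasimomentum obeys $(dQ_L/dn_B)^2=\mathcal{E}_L''(n_B)/2n_B$ \cite{Method}, which gives
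\begin{align}\label{eq:QL}
Q_L=2s-\epsilon\ln s+\frac{\epsilon^2}{4s}+\mathrm{const}+O(\epsilon^3).
\end{align}
The constant depends only on $c$ and will not be needed.

\section{The solution of the nested system at arbitrary $\eta$}\label{sec:exact}

\subsection{Ground state and excitations}\label{sec:series}

We treat $B\ge Q$. The case $B<Q$ follows by exchanging $Q\leftrightarrow B$ and the labels $1\leftrightarrow2$ in Eq.~(\ref{eq:system}). Let $f^0_a$ be the solution with $B$ replaced by $Q$. Adding and subtracting the two equations gives the result of Ref.~\cite{CPR2},
\begin{align}\label{eq:line}
Z^0_{1,2}=\tilde Z^0_{2,1}=\frac{\psi_+\pm\psi_-}{2},\qquad \Xi^0_{1,2}=\frac{\Xi_+\pm\Xi_-}{2},
\end{align}
where $q=Q$.

For $B>Q$ we separate from $K_Bf_2$ the integral over the region $\Gamma=\{Q<|k|<B\}$ and treat it as an extra source. The sum and the difference of Eqs.~(\ref{eq:system}) are then solved by
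\begin{align}
f_1\pm f_2=f_1^0\pm f_2^0\pm\int_\Gamma dk'\,R_\pm(k,k')f_2(k').
\end{align}
Equivalently, $f_2=f_2^0+Tf_2$ and $f_1=f_1^0+T'f_2$. Here $T$ and $T'$ integrate over $\Gamma$ with the respective kernels
\begin{align}\label{eq:T}
\frac{R_++R_-}{2}=\sum_{j\ge0}K_Q^{2j+1}K,\qquad \frac{R_+-R_-}{2}=\sum_{j\ge0}K_Q^{2j}K.
\end{align}

The Yang--Gaudin density controls these operators. Both kernels are positive, and $\int_\Gamma dk'K(k-k')\le1-(K_Q1)(k)$. Comparison with Eq.~(\ref{eq:psiseries}) gives, for all real $k$,
\begin{align}\label{eq:T1}
T'1\le\psi_-<1,\qquad T1\le K_Q\psi_-=1-\psi_-<1.
\end{align}
For $|k|\ge Q$, the function $K_Q\psi_-$ decreases with $|k|$. The norm of $T$ on bounded functions on $\Gamma$ is therefore at most
\begin{align}\label{eq:r}
r=1-\psi_-(Q;Q)<(K_Q1)(Q)=\frac1\pi\arctan\frac{4Q}{c}<\frac12.
\end{align}
We conclude that the solution of the nested system is
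\begin{align}\label{eq:solution}
f_2=\sum_{j\ge0}T^jf_2^0,\qquad f_1=f_1^0+T'\sum_{j\ge0}T^jf_2^0.
\end{align}

Let $f_a^{[M]}$ contain the terms with at most $M$ integrations over $\Gamma$. Equations (\ref{eq:T1}) and (\ref{eq:r}) imply, for all real $k$,
\begin{align}\label{eq:error}
\bigl|f_a-f_a^{[M]}\bigr|\le\frac{r^M}{1-r}\sup_\Gamma|f_2^0|\le2^{1-M}\sup_\Gamma|f_2|.
\end{align}
The last step holds for our three sources because $K^e$ and $K^o$ are positive on the half-line, so that all terms of the series are nonnegative for $k>0$.

Equations (\ref{eq:R}), (\ref{eq:line}), and (\ref{eq:solution}) give $Z_a$, $\tilde Z_a$, and $\Xi_a$ in terms of the Lieb--Liniger and Yang--Gaudin solutions. By Sec.~\ref{sec:BF}, they determine the energy, the velocities, and the Drude weights in the whole phase diagram. The factor $2^{1-M}$ does not depend on $c$, $Q$, or $B$. In contrast, the contraction factor of the direct iteration of Eq.~(\ref{eq:system}) tends to $1$ as $c\to0$.

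\subsection{Duality}

The symmetry of the kernel implies $\int_{-B}^BZ_2\,dk=\int_{-Q}^Q\tilde Z_1\,dk$, that is, $n_B(Q,B)=n_B(B,Q)$. The exchange of $Q$ and $B$ thus maps the mixture to another one with the same $c$ and $n_B$. Its fermion density is
\begin{align}
\tilde n_F(Q,B)=n_F(B,Q).
\end{align}
With $\tilde n=n_B+\tilde n_F$ and $\mathbf{n}=(n,n_B,\tilde n)$, Eq.~(\ref{eq:dn}) and its image under the exchange become
\begin{align}\label{eq:tangent}
\pi\frac{\partial\mathbf{n}}{\partial q_a}=(z_a^2,\;z_a\tilde z_a,\;\tilde z_a^2).
\end{align}

We have $Z_1-\tilde Z_1=\sum_{j\ge0}(K_BK_Q)^j(1-K_B1)>0$, and similarly $\tilde Z_2-Z_2>0$. Hence $n_F$ increases with $Q$ and decreases with $B$, while $n_B$ increases with both. The densities therefore determine $Q$ and $B$ uniquely, and $\tilde n_F$ is a function of $n_F$ and $n_B$. Moreover, $n_F-\tilde n_F$ has the sign of $Q-B$. The unnesting line is precisely the self-dual line $n_F=\tilde n_F$.

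\subsection{Drude weights and energy}

Equation (\ref{eq:tangent}) shows that $\delta n\,\delta\tilde n=(\delta n_B)^2$ if only $Q$ or only $B$ is varied. This is the same as
\begin{align}\label{eq:null}
\delta n_B\,\delta n_F+(\delta n_B+\delta n_F)\,\delta\tilde n_F=0.
\end{align}
The left-hand side is a quadratic form in $(\delta n_F,\delta n_B)$. Its symmetric matrix $\mathcal{G}$ has the elements
\begin{align}
\mathcal{G}_{FF}=\frac{\partial\tilde n_F}{\partial n_F},\qquad \mathcal{G}_{BB}=\frac{\partial\tilde n_F}{\partial n_B},\qquad 2\mathcal{G}_{FB}=1+\mathcal{G}_{FF}+\mathcal{G}_{BB}.
\end{align}
By Eq.~(\ref{eq:dn}), the columns of $\mathcal{Z}$ are proportional to $\partial(n_F,n_B)/\partial q_a$. The diagonal of $\mathcal{Z}^T\mathcal{G}\mathcal{Z}$ thus vanishes, and Eq.~(\ref{eq:DM}) leads to
\begin{align}
\tr(\mathcal{G}\mathcal{D})=0,\qquad \tr(\mathcal{G}\mathcal{M}^{-1})=0.
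\end{align}
The first identity and the sum rules (\ref{eq:sumrules}) give Eq.~(\ref{eq:drag}). The second is a linear equation for the energy. With $p=\pi n_F$, $\tilde p=\pi\tilde n_F$, and $h=\mu_F-\mu_B$, it reads
\begin{align}\label{eq:energyPDE}
\frac{\partial\mu_F}{\partial y}=\frac{\partial\tilde p}{\partial y}\frac{\partial h}{\partial p}-\frac{\partial\tilde p}{\partial p}\frac{\partial h}{\partial y},
\end{align}
where $p$ and $y=cn_B$ are the independent variables.

\subsection{Equations for the dual density}

For one-component models, differentiation with respect to the Fermi quasimomentum turns the integral equation into a differential one \cite{PR,Method}. We apply this idea to the nested system. Let $R_{ab}(k,k')$ be the solution of Eq.~(\ref{eq:system}) for $g_a=(1-\delta_{ab})K(k-k')$. It satisfies $R_{ab}(k,k')=R_{ba}(k',k)=R_{ab}(-k,-k')$. For constant sources, differentiation of Eq.~(\ref{eq:system}) and an integration by parts give
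\begin{align}
\frac{\partial f_a(k)}{\partial q_b}=R^e_{ab}(k,q_b)f_b(q_b),\qquad \frac{\partial f_a(k)}{\partial k}=-\sum_bR^o_{ab}(k,q_b)f_b(q_b).
\end{align}
Adding them at $k=q_a$, we find
\begin{align}
\frac{\partial z_a}{\partial q_a}=2R_{aa}(q_a,-q_a)z_a-\beta z_{3-a},\qquad \beta=R^o_{12}(Q,B)=R^o_{21}(B,Q),
\end{align}
and the same for $\tilde z_a$. We now differentiate Eq.~(\ref{eq:tangent}) with respect to $q_a$. The terms with $\beta$ are equal for $a=1$ and $a=2$, so
\begin{align}\label{eq:wave}
\partial_Q^2\mathbf{n}-\partial_B^2\mathbf{n}=4R_{11}(Q,-Q)\,\partial_Q\mathbf{n}-4R_{22}(B,-B)\,\partial_B\mathbf{n}.
\end{align}
We only need the fact that the right-hand side is tangent to the surface $\mathbf{n}(Q,B)$. Together with Eq.~(\ref{eq:null}), this makes it the Lorentzian version of an isothermic surface \cite{CGS}.

To obtain closed equations, we use the duality-invariant quantities
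\begin{align}
\Sigma=p+\tilde p,\qquad \Pi=p\tilde p,
\end{align}
as well as $d=\tilde p-p$. We regard $\Pi$, $Q$, and $B$ as functions of $\Sigma$ and $y$, and denote the corresponding partial derivatives by subscripts. This is possible wherever $\partial(\Sigma,y)/\partial(Q,B)\neq0$, which includes weak interactions on either side of the line. Let
\begin{align}\label{eq:Uu}
A=\frac{\Sigma-2\Pi_\Sigma}{\Pi_y},\qquad U=A+2\epsilon,\qquad u=\frac{\Pi-\Sigma\Pi_\Sigma+\Pi_\Sigma^2}{\Pi_y^2},\qquad C=\frac{d}{\Pi_y}.
\end{align}
From $d^2=\Sigma^2-4\Pi$ we have $C^2=A^2-4u$, and every tangent vector obeys
\begin{align}\label{eq:plane}
A\,\delta\Sigma-2\,\delta y-C\,\delta d=0.
\end{align}
Equation (\ref{eq:null}) takes the form
\begin{align}\label{eq:null2}
2\,\delta y\,\delta\Sigma+\epsilon\left[(\delta\Sigma)^2-(\delta d)^2\right]=0.
\end{align}
It holds along the level lines of $F=Q$ and $F=B$, where $(\delta\Sigma,\delta y)\propto(F_y,-F_\Sigma)$. Eliminating $\delta d$, we obtain
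\begin{align}\label{eq:N}
(U^2-2\epsilon U-4u)F_\Sigma F_y+2\epsilon\left(F_\Sigma^2+uF_y^2\right)=0,\qquad F=Q,B.
\end{align}

The derivative $\partial_Q-\partial_B$ annihilates $X=Q+B$. It is therefore proportional to
\begin{align}
\nabla=\partial_\Sigma-w\,\partial_y,\qquad w=X_\Sigma/X_y.
\end{align}
Consider the vector $(\delta\Sigma,\delta y,\delta d)=(\partial_Q+\partial_B)(\Sigma,y,d)$, which obeys Eq.~(\ref{eq:plane}). Since $(\Sigma,y,d)$ is linear in $\mathbf{n}$, Eq.~(\ref{eq:wave}) shows that $\nabla$ maps this vector to a tangent vector. Applying $\nabla$ to Eq.~(\ref{eq:plane}) thus gives
\begin{align}\label{eq:lin2}
(\nabla A)\,\delta\Sigma-(\nabla C)\,\delta d=0.
\end{align}
Furthermore, the sum and the difference of two null vectors of the form (\ref{eq:null2}) are orthogonal with respect to it. The difference is proportional to $(1,-w,(A+2w)/C)$, so
\begin{align}\label{eq:lin3}
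(\epsilon-w)\,\delta\Sigma+\delta y-\epsilon\,\frac{A+2w}{C}\,\delta d=0.
\end{align}
The determinant of Eqs.~(\ref{eq:plane}), (\ref{eq:lin2}), and (\ref{eq:lin3}) must vanish. Using $C\nabla C=A\nabla A-2\nabla u$, this condition becomes
\begin{align}\label{eq:P}
(Uw-2u)\nabla U+(U-2w)\nabla u=0.
\end{align}
Equations (\ref{eq:N}) and (\ref{eq:P}) are three exact equations for the three functions $Q$, $B$, and $\Pi$.

\subsection{Boundary conditions}

Let first $B\to\infty$ at fixed $c$ and $n_B$. The convolution of $K$ with itself is the Lieb--Liniger kernel with repulsion $c$. Hence $Z_1=1+K_BK_QZ_1$ is the Lieb equation up to $O(B^{-3})$. The integral of $Z_2$ over the real line is $2\pi n$, and so
\begin{align}
p=\int_B^\infty dk\,Z_2=\int_{-Q}^Q\frac{dk}{\pi}Z_1\arctan\frac{c}{2(B-k)}=\frac{cn}{B}+\frac{c\,\mathcal{E}-c^3n/12}{B^3}+O(B^{-5}).
\end{align}
At $Q=0$ we have $\Sigma=B$, and Eq.~(\ref{eq:tangent}) gives $\partial_Q\Sigma=(z_1-\tilde z_1)^2$. The latter is $O(B^{-2})$, because $1-K_B1=O(B^{-1})$ for $|k|\le Q$. Using $cn=y+2\epsilon p$ and $\Pi=p(\Sigma-p)$, we find at $\Sigma\to\infty$
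\begin{subequations}\label{eq:BC}
\begin{gather}
B=\Sigma+O(\Sigma^{-2}),\qquad Q=Q_L+O(\Sigma^{-1}),\qquad \mathcal{E}=\mathcal{E}_L+O(p),\label{eq:BCa}\\
\Pi=y+\frac{2\epsilon y}{\Sigma}+\frac{c\,\mathcal{E}_L-y^2+(4-\pi^2/3)\epsilon^2y}{\Sigma^2}+O(\Sigma^{-3}).\label{eq:BCb}
\end{gather}
\end{subequations}

In the opposite limit $Q\to\infty$, it is $Z_2$ that tends to the Lieb--Liniger solution. We insert $Z_1=1+K_BZ_2$ into Eq.~(\ref{eq:nE}) and use
\begin{align}
K_Q1=1-\frac{c}{\pi Q}+O(Q^{-3}),\qquad K_Qk^2=\frac{cQ}{\pi}+k^2-\frac{c^2}{4}+O(Q^{-1}).
\end{align}
This gives $p=Q-cn_B/Q+O(Q^{-3})$ and
\begin{align}\label{eq:BC2}
\mathcal{E}=\frac{\pi^2}{3}n_F^3+2cn_Fn_B-\frac{c^2}{4}n_B+\mathcal{E}_L+O(n_F^{-1}).
\end{align}

\section{The solution at weak interactions}\label{sec:weak}

We now let $\epsilon\to0$ at fixed $p$ and $s$. The expansion parameter and the remaining free parameter are
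\begin{align}
\frac{\epsilon}{s}=\frac{1}{2\pi}\sqrt{\frac{\gamma}{\alpha}},\qquad \nu=\frac ps=\frac{\pi(1-\alpha)}{\sqrt{\alpha\gamma}}.
\end{align}
Here $\nu$ is the ratio of the Fermi velocity of free fermions to the Bogoliubov sound velocity. The unnesting line lies at $\nu=1+O(\epsilon/s)$.

In this section we make one assumption of the kind usual in such expansions. For $\nu\ne1$, we take $\Pi$, $c\,\mathcal{E}$, and the gradients of $Q$ and $B$ to have asymptotic power series in $\epsilon$ through the orders used. These series are differentiated, and matched to Eqs.~(\ref{eq:BC}) and (\ref{eq:BC2}), term by term. The coefficients are then uniquely determined.

\subsection{Dual density}

The function $\Pi(\Sigma,y)$ is invariant under the duality, so it suffices to study $B>Q$. At $c\to0$, the result of Ref.~\cite{Paffuti} reads $y=Q^2/4$ and $p,\tilde p=(B\mp\sqrt{B^2-Q^2})/2$ in our notation. We therefore write
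\begin{align}
\Pi=y+\epsilon\Pi_1+\epsilon^2\Pi_2+\cdots,\quad Q=2s+\epsilon Q_1+\epsilon^2Q_2+\cdots,\quad B=\Sigma+\epsilon B_1+\epsilon^2B_2+\cdots,
\end{align}
and omit the constant of Eq.~(\ref{eq:QL}). Other quantities are expanded in the same way, with $U_0=\Sigma$, $u_0=y$, and $w_0=s$. For dimensional reasons, $\Pi_j$ is homogeneous of degree $2-j$ in $\Sigma$ and $s$. Equation (\ref{eq:Uu}) then gives $u_1=0$. We abbreviate
\begin{align}
x=\frac{2s}{\Sigma},\qquad \ell=\ln(1+x),\qquad P=\Sigma+2s,\qquad \Delta=\Sigma^2-4y.
\end{align}
The operator $\nabla_0=\partial_\Sigma-s\,\partial_y$ obeys $\nabla_0P=0$ and $\nabla_0\ell=-1/\Sigma$.

At first order, Eq.~(\ref{eq:N}) gives $\partial_yB_1=-2/\Delta$ and $\partial_\Sigma Q_1=-2s/\Delta$. With Eqs.~(\ref{eq:BCa}) and (\ref{eq:QL}), we find
\begin{align}
B_1=\frac12\ln(1-x^2),\quad Q_1=\artanh x-\ln s,\quad X_1=\ell-\ln s,\quad w_1=\frac{1-x}{2}.
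\end{align}
Equation (\ref{eq:P}) becomes $(\Sigma-2s)\nabla_0U_1+4w_1=0$, so $U_1=2\ell+\mathrm{const}$. On the other hand, $U_1=2-2\partial_\Sigma\Pi_1-\Sigma\,\partial_y\Pi_1$. The condition (\ref{eq:BCb}) sets the constant to zero and excludes the homogeneous solution $\sqrt\Delta$. Therefore
\begin{align}\label{eq:Pi1}
U_1=2\ell,\qquad \Pi_1=2s-\Sigma\ell.
\end{align}

At second order, we use $U^2-2\epsilon U-4u=\Delta+2\epsilon\Sigma(2\ell-1)+O(\epsilon^2)$ in Eq.~(\ref{eq:N}) and obtain
\begin{align}
\partial_yB_2=\frac{2\Sigma(4\ell-3)}{\Delta^2}+\frac{2}{\Sigma\Delta},\qquad \partial_\Sigma Q_2=\frac{2s\Sigma(4\ell-3)}{\Delta^2}+\frac1\Delta.
\end{align}
The solutions that obey Eq.~(\ref{eq:BCa}) are
\begin{align}
B_2=\frac{\Sigma(4\ell-3)}{2\Delta}-\frac\ell\Sigma+\frac1P+\frac{1}{2\Sigma},\qquad
Q_2=-\frac{s(4\ell-3)}{\Delta}-\frac\ell s+\frac1P+\frac1{4s}.
\end{align}
As at first order, the singularities at $x=1$ cancel in the sum,
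\begin{align}
X_2=-\ell\left(\frac1\Sigma+\frac1s-\frac2P\right)+\frac1{2P}+\frac1{2\Sigma}+\frac1{4s}.
\end{align}
It follows that
\begin{align}
4sw_2=4y\left(\nabla_0X_2-w_1\partial_yX_1\right)=(x^2-2)\ell+\frac{x^2+3}{2}.
\end{align}
The $\epsilon^2$ term of Eq.~(\ref{eq:P}) is
\begin{align}\label{eq:P2}
(\Sigma-2s)\left(s\nabla_0U_2+\nabla_0u_2-\frac{2w_1}{P}\right)-2u_2+4sw_2+2w_1^2-2w_1-2x\ell=0.
\end{align}
The quantities $\Pi_2$, $u_2$, and $Y=sU_2$ depend only on $x$. Equation (\ref{eq:Uu}) relates them by
\begin{align}
u_2=\Pi_2+\ell^2-\frac{2x\ell}{1+x},\qquad Y=-(1-x^2)\frac{du_2}{dx}-\frac{2x^2(\ell-1)}{1+x}.
\end{align}
On functions of $x$, we have $(\Sigma-2s)\nabla_0=-(1-x^2)\,d/dx$. Equation (\ref{eq:P2}) thus reduces to
\begin{align}\label{eq:ODE}
(1-x^2)\frac{d(Y+u_2)}{dx}-\frac{1-x}{x}Y+2u_2=(x^2-2x-2)\ell+1+x^2-\frac{(1-x)^2}{1+x}.
\end{align}
This is a second-order equation for $u_2$, whose homogeneous solutions behave as $1$ and $x^2$ at $x\to0$. Equations (\ref{eq:BCb}) and (\ref{eq:EL}) require $\Pi_2=\pi^2x^2/12+O(x^3)$, which fixes both constants. Let
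\begin{align}
J=\Li_2(-x)+\frac{\pi^2}{12},\qquad \frac{dJ}{dx}=-\frac{\ell}{x},
\end{align}
where $\Li_2$ is the dilogarithm. Substitution into Eq.~(\ref{eq:ODE}) shows that the solution is
\begin{align}\label{eq:Pi2}
u_2=\frac{2x}{1+x}-2\ell+\frac{x^2J}{1-x^2},\qquad \Pi_2=-\ell^2+\frac{2(x-\ell)}{1+x}+\frac{x^2J}{1-x^2}.
\end{align}
The pole at $x=1$ cancels because $\Li_2(-1)=-\pi^2/12$. We have not imposed this regularity. It results from the value of the third coefficient in Eq.~(\ref{eq:EL}).

Finally, we solve $p\tilde p=\Pi(p+\tilde p,y)$ by iteration. From here on, $x$ stands for its leading value and primes denote derivatives with respect to $\nu$:
\begin{align}
x=\frac{2\nu}{1+\nu^2},\quad \ell=\ln\frac{(1+\nu)^2}{1+\nu^2},\quad \ell'=\frac{2(1-\nu)}{(1+\nu)(1+\nu^2)},\quad J'=-\frac{(1-\nu^2)\ell}{\nu(1+\nu^2)}.
\end{align}
On both sides of the line, the result is
\begin{subequations}\label{eq:dual}
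\begin{gather}
p\tilde p=y+\epsilon s\,t_1+\epsilon^2t_2+O(\epsilon^3),\qquad t_1=2-\left(\nu+\frac1\nu\right)\ell,\\
t_2=\Pi_2+\left(\frac{x}{1+x}-\ell\right)\frac{t_1}{\nu}=\frac{\ell^2}{\nu^2}-2\ell-\frac{4\ell}{\nu(1+\nu)}+\frac{4}{1+\nu}+\frac{4\nu^2J}{(1-\nu^2)^2}.
\end{gather}
\end{subequations}

\subsection{Ground-state energy}

We write the energy as
\begin{align}\label{eq:E}
c\,\mathcal{E}=s^4+\epsilon s^3e_1(\nu)+\epsilon^2s^2e_2(\nu)+\epsilon^3s\,e_3(\nu)+O(\epsilon^4),
\end{align}
where the first term, $e_0=1$, is the mean-field energy of the bosons. Then $\mu_F=\sum_j\epsilon^js^{2-j}\phi_j$ and $\mu_B=\sum_j\epsilon^js^{2-j}\chi_j$, with
\begin{align}\label{eq:phichi}
\phi_j=\frac12e_{j+1}',\qquad \chi_j=\frac{4-j}{2}e_j-\frac\nu2e_j'.
\end{align}
Inserting Eq.~(\ref{eq:dual}) into Eq.~(\ref{eq:energyPDE}) gives
\begin{subequations}\label{eq:rec}
\begin{gather}
(1+\nu^2)\phi_j'+(2-j)\left(\frac1\nu-\nu\right)\phi_j=S_j,\\
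S_0=\frac4\nu,\qquad S_1=\chi_1'+\frac{\chi_1}{\nu}+2\nu^3\left(\frac{t_1}{\nu}\right)',\qquad
S_2=\chi_2'+2\nu^2t_2'+\nu\left(\frac{t_1}{\nu}\right)'(\phi_1-\chi_1).
\end{gather}
\end{subequations}
The homogeneous solution is $(\nu+1/\nu)^{2-j}$.

Consider first $\nu<1$. As $n_F\to0$, we have $\mathcal{E}=\mathcal{E}_L(n)+O(n_F^3)$, because $Z_1$ obeys the Lieb equation up to $O(B^{-3})$. Thus the values $e_j(0)$ are the coefficients in Eq.~(\ref{eq:EL}), and $\phi_j(0)=\chi_j(0)$. These conditions fix all constants. Solving Eqs.~(\ref{eq:rec}) and (\ref{eq:phichi}) in turn, we find
\begin{subequations}\label{eq:mu}
\begin{gather}
\chi_0=2,\quad \phi_0=\nu^2+2,\quad \chi_1=4\nu-4,\quad \phi_1=-\frac{2\ell}{\nu},\quad \chi_2=\frac{2\pi^2}{3}-4-4I+2\ell,\\
\phi_2=\frac{2\pi^2}{3}+\frac{4}{1+\nu}-2x+\left(\frac{4}{1+\nu}+\frac{2}{1+\nu^2}-\frac8\nu\right)\ell+\left(1+\frac{2}{\nu^2}\right)\ell^2-4I+\frac{4\nu^4J}{(1-\nu^2)^2}.
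\end{gather}
\end{subequations}
Here
\begin{align}
I=\frac12\Li_2(-\nu^2)-2\Li_2(-\nu),\qquad I'=\frac\ell\nu.
\end{align}
The coefficients of the energy (\ref{eq:E}) are
\begin{subequations}\label{eq:e}
\begin{align}
e_1&=\frac23\nu^3+4\nu-\frac83,\\
e_2&=\frac{2\pi^2}{3}-4-4I,\\
e_3&=3\zeta(3)-4+\frac{4\pi^2}{3}\nu+4\ell+\left(2\nu-\frac4\nu\right)\ell^2-8\nu I+\frac{4\nu(3-2\nu^2)}{1-\nu^2}J-12\int_0^\nu\frac{J\,d\nu}{1-\nu^2}.
\end{align}
\end{subequations}
Since $1-x=(1-\nu)^2/(1+\nu^2)$, the function $J$ has a double zero at $\nu=1$. All coefficients in Eqs.~(\ref{eq:dual}), (\ref{eq:mu}), and (\ref{eq:e}) are therefore analytic for every $\nu>0$.

For $\nu>1$, Eqs.~(\ref{eq:rec}) are unchanged, but the constants must be taken from Eq.~(\ref{eq:BC2}). At $\nu\to\infty$, it requires $e_1-2\nu^3/3-4\nu\to-8/3$, $e_2\to-\pi^2/3-4$, and $e_3\to3\zeta(3)-4$. Any homogeneous solution of Eq.~(\ref{eq:rec}) would add a growing term, so these conditions again fix all constants. The functions (\ref{eq:e}) satisfy them. Indeed, $I=\pi^2/4-2/\nu+O(\nu^{-2})$ and $J=\pi^2/12-2/\nu+O(\nu^{-2})$, while $\int_0^\infty J\,d\nu/(1-\nu^2)=0$ by the substitution $\nu\to1/\nu$. Equations (\ref{eq:e}) thus hold on both sides of the line. At fixed $\nu$, they give $\mathcal{E}/n^3$ through order $\gamma^{5/2}$.

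The regime of fixed $0<\alpha<1$ corresponds to $\nu\gg1$. There we obtain
\begin{align}
\frac{\mathcal{E}}{n^3}={}&\frac{\pi^2}{3}(1-\alpha)^3+\alpha(2-\alpha)\gamma-\frac{4}{3\pi}(\alpha\gamma)^{3/2}-\left(\frac1{12}+\frac1{\pi^2}\right)\alpha\gamma^2\notag\\
&+\frac{\sqrt\alpha}{\pi^3}\left[\frac{3\zeta(3)-4}{8}+\frac{2\alpha}{1-\alpha}\right]\gamma^{5/2}+O(\gamma^3).
\end{align}

\subsection{Drude weights}

Let $\kappa=m\mathcal{D}_{FB}/\hbar$. Equation (\ref{eq:drag}) reads $\kappa=-(p\,\partial_p+y\,\partial_y)\tilde p$. The leading term $y/p$ of the dual density does not contribute, and Eq.~(\ref{eq:dual}) gives
\begin{align}\label{eq:Dweak}
\mathcal{D}_{FB}=\frac{\hbar}{m}\left\{\epsilon\left[\frac{2}{\nu(1+\nu)}-\frac{\ell}{\nu^2}\right]+\frac{\epsilon^2}{s}\left(\frac{t_2}{\nu}-\frac{t_2'}{2}\right)+O(\epsilon^3)\right\}.
\end{align}
At fixed $\nu$, the two terms are of order $\gamma$ and $\gamma^{3/2}$ in units of $\hbar n/m$. The diagonal Drude weights are then fixed by Eq.~(\ref{eq:sumrules}).

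\subsection{Excitation velocities}

The eigenvalues of $\mathcal{D}\mathcal{M}$ are given exactly by
\begin{align}\label{eq:v}
v_{1,2}^2=\frac{\hbar^2}{m^2}\left[\frac{W_F+W_B}{2}\pm\sqrt{\frac{(W_F-W_B)^2}{4}+W_\times}\,\right],
\end{align}
where
\begin{subequations}\label{eq:W}
\begin{gather}
W_F=\frac12\left(p\,\partial_p\mu_F-\kappa\,\partial_ph\right),\qquad W_B=\frac12\left(y\,\partial_y\mu_B+2\epsilon\kappa\,\partial_yh\right),\\
W_\times=\frac\epsilon2\left(p\,\partial_y\mu_F-\kappa\,\partial_yh\right)\left(y\,\partial_y\mu_F+\kappa\,\partial_ph\right).
\end{gather}
\end{subequations}
Equations (\ref{eq:mu}) and (\ref{eq:Dweak}) determine each of these three quantities through relative order $\epsilon^2$ by differentiation alone. The first terms are
\begin{subequations}
\begin{gather}
W_F=p^2+\epsilon s\left(\frac{2\ell}{\nu}+x-\frac{4}{1+\nu}\right)+\cdots,\qquad W_B=s^2-\epsilon s+\cdots,\\
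W_\times=2\epsilon ps^2\left[1+\frac\epsilon s\left(\frac{4}{1+\nu}-x-\frac{3\ell}{\nu}\right)+\cdots\right].
\end{gather}
\end{subequations}
Keeping only the leading term of each gives the bosonization result \cite{Cazalilla}, an avoided crossing of width $|\nu-1|\sim\gamma^{1/4}$. Equation (\ref{eq:v}) supplies two further orders of corrections to it.

\subsection{The unnesting line}\label{sec:checkline}

No information about the line $\eta=1$ has entered this section, so the series of Ref.~\cite{CPR2} provide an independent test. Setting $\tilde p=p$ in Eq.~(\ref{eq:dual}) gives
\begin{align}
\nu=1+(1-\ln2)\frac\epsilon s+\frac{2-3\ln2}{4}\frac{\epsilon^2}{s^2}+O(\epsilon^3).
\end{align}
At $\nu=1$ we have $\ell=\ln2$, $I=\pi^2/8$, and $J/(1-\nu^2)^2=(\ln2)/8$, as well as
\begin{align}
\int_0^1\frac{J\,d\nu}{1-\nu^2}=\frac12\int_0^1\frac{dx}{x}\ln(1+x)\artanh x=\frac{7\zeta(3)}{32}.
\end{align}
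In terms of $\xi=\sqrt\gamma/\pi$, our results reduce to
\begin{subequations}
\begin{align}
\alpha&=1-\xi+\frac{\ln2}{2}\xi^2-\frac{\ln2}{16}\xi^3+\cdots,\\
\frac{\mathcal{E}}{n^3\gamma}&=1-\xi+\frac{\pi^2-12\ln2}{24}\xi^2+\frac{32\ln^22+4\ln2+3\zeta(3)}{64}\xi^3+\cdots,\\
\frac{m\mathcal{D}_{FB}}{\pi\hbar n}&=\frac{1-\ln2}{2}\xi^2+\frac{2-3\ln2}{8}\xi^3+\cdots,\\
\frac{m^2(v_1^2+v_2^2)}{2\hbar^2n^2\gamma}&=1-\xi+\frac{1+\ln2}{4}\xi^2+\cdots,\\
\left[\frac{m^2(v_1^2-v_2^2)}{2\hbar^2n^2\gamma}\right]^2&=\xi-\left(2\ln2+\frac14\right)\xi^2+\left(\ln^22+\frac{23}{16}\ln2-\frac12\right)\xi^3+\cdots.
\end{align}
\end{subequations}
The first three expressions coincide with those of Ref.~\cite{CPR2}. The last two are equivalent to all six terms of its weak-coupling series for $v_{1,2}$.

\section{Discussion}\label{sec:disc}

The results can also be tested off the line. Second-order perturbation theory in the boson-fermion coupling gives \cite{Viverit,Rakshit}
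\begin{align}
\delta\mathcal{E}=-4c^2n_B\int_{|k|<p<|k+q|}\frac{dk\,dq}{(2\pi)^2}\,\frac{q^2/\omega_q}{\omega_q+q^2+2kq},\qquad \omega_q=|q|\sqrt{q^2+4s^2}.
\end{align}
Integrating over $k$ and setting $q=2s\sinh\theta$, we obtain
\begin{align}
\delta\mathcal{E}=-\frac{c^2n_B}{\pi^2}\int_0^\infty d\theta\,\ln\frac{e^\theta+\nu}{\cosh\theta+|\sinh\theta-\nu|}.
\end{align}
The last integral vanishes at $\nu=0$ and has the derivative $\ell/\nu$, so it equals $I$. This reproduces the term $-4I$ in $e_2$ for every $\nu$. The function $e_3$ lies beyond that calculation, and we are not aware of an earlier result for it or for Eq.~(\ref{eq:Dweak}) at general $\nu$.

When one species is dilute, its particles are polarons of effective mass $m^*$. The ratio of $m\mathcal{D}_{FB}/\pi\hbar$ to their density should then tend to $1-m/m^*$. At $\nu\to0$, Eq.~(\ref{eq:Dweak}) gives $2\sqrt\gamma/3\pi$ for this ratio, with no term of order $\gamma$. This agrees with the exact mass of a polaron in the Bose gas \cite{Polaron}. At $\nu\to\infty$, the leading term gives $\gamma^2/\pi^4$, in agreement with McGuire's result for an impurity in a Fermi sea \cite{McGuire}.

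The two parts of this work have different status. The series (\ref{eq:solution}), the bound (\ref{eq:error}), the relation (\ref{eq:drag}), and the differential equations (\ref{eq:energyPDE}), (\ref{eq:N}), and (\ref{eq:P}) are exact consequences of the Bethe-ansatz relations of Sec.~\ref{sec:BF}. The weak-coupling formulas rely in addition on the power-series form stated in Sec.~\ref{sec:weak}, and we have not proved bounds on their remainders. They were derived separately for $\nu<1$ and $\nu>1$. Their use inside the avoided crossing is supported by the analyticity of the coefficients at $\nu=1$ and by the agreement found in Sec.~\ref{sec:checkline}. Strong interactions are covered by Eq.~(\ref{eq:solution}). We have not expanded it in $1/\gamma$, since such expansions at arbitrary $\alpha$ are announced in Ref.~\cite{CPR2}.

\end{document}
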